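# Locally flat limit spheres are standard: a short proof of the Farrell–Lafont theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farrell and Lafont proved that a knotted codimension-two sphere arising as the boundary of a quasiconvex subgroup of a hyperbolic group is wild at every point. We give a one-page proof using only boundary dynamics and point-set topology. It produces an unknotting homeomorphism by an explicit formula. It works in every dimension and codimension, including the case $S^3\subset S^5$ that they excluded. We also give a short proof of their companion theorem that such wild knots exist.

## 1. Introduction

Let $Z$ be a compact Hausdorff space, let $K\subset Z$ be closed, and fix $1\le n\le m$. A *flat chart* is an open set $U\subset Z$ with a homeomorphism of pairs
$$\varphi:(U,U\cap K)\to(\mathbb R^m,\mathbb R^n).$$
The pair $(Z,K)$ is *standard* if it is homeomorphic to $(\mathbb R^m\cup\{\infty\},\mathbb R^n\cup\{\infty\})$.

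Following [FL], an $n$-sphere in $S^{n+2}$ is *tame* if flat charts cover it, and *totally wild* if it has no flat chart. It is *knotted* if its complement is not homeomorphic to $S^1\times\mathbb R^{n+1}$. A standard pair is unknotted.

**Theorem (Farrell–Lafont [FL, Theorem 1.1]).** *Let $\Lambda$ be a quasiconvex subgroup of a hyperbolic group $\Gamma$, with $\partial\Gamma\cong S^{n+2}$, $\partial\Lambda\cong S^n$ and $n\ne0,3$. If $\partial\Lambda\subset\partial\Gamma$ is knotted, then it is totally wild.*

### Previous work

The proof in [FL], the only one I have found in the literature, pushes the knot exterior into a tubular neighbourhood and compares fundamental groups and the homology of infinite cyclic covers. It needs two deep inputs.

- The existence of topological tubular neighbourhoods, due to Kirby–Siebenmann and Freedman–Quinn.
- An algebraic unknotting criterion. This is due to Papakyriakopoulos for $n=1$ and Freedman–Quinn for $n=2$. For $n\ge4$ it is derived from the topological Browder–Levine fibering theorem.

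One could substitute Stallings' unknotting theorem [St] when $n\ge3$, but that theorem rests on engulfing.

Two related results are known. A similar dichotomy holds for limit circles of Kleinian groups in $S^3$; see [Ka]. Also, a hyperbolic group boundary containing an open cell is a sphere [KB, §4]. The proof of the latter covers the boundary by two cells and invokes the generalized Schoenflies theorem.

### What is new

We prove the following stronger statement without any theorem of manifold topology or algebraic topology.

**Theorem A.** *Let $\Gamma$ be a hyperbolic group, and let $K\subset\partial\Gamma$ be the limit set of any subgroup $\Lambda$. If $(\partial\Gamma,K)$ has one flat chart, for some $1\le n\le m$, then $(\partial\Gamma,K)$ is standard.*

The limit set of a quasiconvex subgroup is its boundary. So the case $m=n+2$ gives the Farrell–Lafont theorem, and gives it for $n=3$ as well. The case $n=0$ is vacuous, since two points in $S^2$ are never knotted.

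The idea is to compose a radial expansion in one chart with a radial contraction in another. The resulting map has a linear attracting fixed point whose basin omits just one point. Iteration extends the chart over the whole basin.

Farrell and Lafont also constructed knotted examples for $n\ge5$ [FL, Theorem 1.2]. Section 3 proves the following sharper form of that result. Here the *exterior* of a tame knot is the complement of an open tubular neighbourhood.

**Theorem B.** *Let $k\subset S^{n+2}$ be a tame PL $n$-sphere, $n\ge3$, and let $(X,Y)$ be the strict hyperbolization of the suspension of $(S^{n+2},k)$. Then $\partial\tilde X\cong S^{n+2}$, $\partial\tilde Y\cong S^n$, and $\partial\tilde X\setminus\partial\tilde Y$ retracts onto a copy of the exterior of $k$. If $k$ is knotted, then $\partial\tilde Y$ is knotted and totally wild.*

One retraction replaces the six propositions of [FL, §3]. The h-cobordism theorem, the cyclic covers and the division into cases are no longer needed.

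**Credit for ideas.** The use of north–south dynamics comes from [FL] and [KB]. Extending a linearizing coordinate over a basin of attraction is the classical device of Koenigs. I do not claim the statement of Lemma 1 below as new. For $m=n$ it is a well-known consequence of the Schoenflies theorem [B1], and for pairs it is closely related to Brown's monotone union theorem [B3] and its use in [St]. The contribution is the direct proof, in which one formula replaces an infinite sequence of chart corrections, and its application here.

## 2. Proof of Theorem A

**Lemma 1.** *If $Z$ is the union of two flat charts $(U,\varphi)$ and $(V,\psi)$, then $(Z,K)$ is standard.*

*Proof.* Since $K$ is compact and $\mathbb R^n$ is not, there are points $p\in K\setminus V\subset U$ and $q\in K\setminus U\subset V$. Translating along $\mathbb R^n$, assume $\varphi(p)=\psi(q)=0$. Put
$$U_r=\{z\in U:|\varphi(z)|<r\},\qquad V_r=\{z\in V:|\psi(z)|<r\}.$$
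By compactness we may rescale the charts so that $Z=U_1\cup V_1$. Since $p\notin\overline{V_2}$ and $q\notin\overline{U_2}$, there is $\varepsilon\in(0,1)$ with
$$U_\varepsilon\cap V_2=\emptyset=V_\varepsilon\cap U_2 .$$

Take a homeomorphism of $\mathbb R^m$ that preserves each ray from $0$, equals $x\mapsto\varepsilon x$ for $|x|\le1$, and is the identity for $|x|\ge2$. Transfer it to $U$ and to $V$, extending by the identity. This gives homeomorphisms $a$ and $b$ of $(Z,K)$, equal to the identity outside $U_2$ and $V_2$ respectively. Set
$$f=a\circ b^{-1}.$$
Since $b$ is the identity on $U_\varepsilon$ and $a$ is the identity on $V_\varepsilon$,
$$\varphi\circ f=\varepsilon\varphi\ \text{ on }U_\varepsilon,\qquad \psi\circ f^{-1}=\varepsilon\psi\ \text{ on }V_\varepsilon. \tag{1}$$
Moreover,
$$f(Z\setminus V_\varepsilon)=a(Z\setminus V_1)\subset a(U_1)=U_\varepsilon. \tag{2}$$

By (1), the open sets $W_j=f^{-j}(U_\varepsilon)$, $j\ge1$, increase with $j$ and omit the fixed point $q$. By (2), $Z\setminus W_1\subset V_\varepsilon$, so (1) gives $Z\setminus W_j\subset V_{\varepsilon^j}$. Hence $\bigcup_jW_j=Z\setminus\{q\}$. Define
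$$h(z)=\varepsilon^{-j}\varphi(f^j(z))\qquad(z\in W_j).$$
By (1), this does not depend on $j$. It maps $W_j$ homeomorphically onto the open ball of radius $\varepsilon^{1-j}$ about $0$, and $h(z)\in\mathbb R^n$ exactly when $z\in K$. These balls exhaust $\mathbb R^m$, so
$$h:(Z\setminus\{q\},K\setminus\{q\})\to(\mathbb R^m,\mathbb R^n)$$
is a homeomorphism. Pass to one-point compactifications. ∎

We use two basic facts about a subgroup $\Lambda\le\Gamma$ with infinite limit set $K$ ([Gr, §8], [Tu]). Both are also used in [FL].

- **(D1)** Every $\Lambda$-orbit in $K$ is dense in $K$.
- **(D2)** Some $g\in\Lambda$ has fixed points $g^+,g^-\in K$ such that $g^j\to g^+$ uniformly on compact subsets of $\partial\Gamma\setminus\{g^-\}$ as $j\to\infty$.

*Proof of Theorem A.* Put $Z=\partial\Gamma$. The set $K$ is infinite because it contains a copy of $\mathbb R^n$. The $\Lambda$-translates of the given chart are flat charts, and by (D1) they cover $K$. Take $g$ as in (D2), and flat charts $U\ni g^+$ and $V\ni g^-$. For large $j$ we have $g^j(Z\setminus V)\subset U$, that is, $Z=U\cup g^jV$. Apply Lemma 1. ∎

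This completes the proof of the Farrell–Lafont theorem. Only (D1) and (D2) were used, so Theorem A also holds for limit sets of Kleinian groups in any dimension.

## 3. Proof of Theorem B

### Background results

This section uses four published results. The first three also underlie the argument of [FL]. The fourth replaces the unknotting criterion in their appendix.

**(H) Hyperbolization** [CD, §7]. The space $X$ is a closed, piecewise hyperbolic, locally CAT(−1) PL manifold of dimension $n+3$. The subcomplex $Y$ is totally geodesic and is a closed PL manifold of dimension $n+1$. The pair of links at a suspension point is homeomorphic to $(S^{n+2},k)$.

As in [FL], $\tilde Y$ denotes the component of the preimage of $Y$ in the universal cover $\tilde X$ that contains a chosen lift $v$ of a suspension point. It is convex in $\tilde X$.

**(P) The boundary is a sphere** [DJ, §3b]. Let $M$ be the universal cover of a closed, piecewise hyperbolic, locally CAT(−1) PL manifold. Then geodesic projection from $\partial M$ to a small metric sphere is a *near-homeomorphism*, meaning a uniform limit of homeomorphisms.

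This is the form in which the Davis–Januszkiewicz theorem is proved. The projections between concentric metric spheres are cell-like maps of manifolds, hence near-homeomorphisms; see also [Sw, Lemmas B and C and the Approximation Theorem]. The boundary is the inverse limit of these spheres. For an inverse sequence of compact metric spaces and near-homeomorphisms, the projections from the limit are near-homeomorphisms [B2, An]. Note that (P) concerns one space at a time and says nothing about pairs.

**(T) Tubular neighbourhoods** [KS]. For $n\ge3$, a tame $n$-sphere $k\subset S^{n+2}$ has an open neighbourhood $S^n\times\mathbb R^2$ with $k=S^n\times\{0\}$. (Its normal bundle is trivial because $\pi_{n-1}O(2)=0$.)

**(S) Unknotting** [St]. For $n\ge3$, a tame $n$-sphere in $S^{n+2}$ whose complement is homotopy equivalent to $S^1$ is standard.

### The retraction

The next lemma adapts a familiar idea about satellite knots of winding number one. The sphere in it may be wild.

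**Lemma 2.** *Let $N=S^n\times D^2$, with projection $\pi:N\to S^n$. Let $J\subset\operatorname{int}N$ be a topological $n$-sphere such that $\pi|_J$ is a homotopy equivalence. Then $N\setminus J$ retracts onto $\partial N$.*

*Proof.* Regard $N$ as part of the sphere
$$\Sigma=\partial(D^{n+1}\times D^2)=N\cup T,\qquad T=D^{n+1}\times S^1 .$$
The inclusion $J\subset N$ is a homotopy equivalence. By naturality of Alexander duality, the inclusion $\operatorname{int}T=\Sigma\setminus N\subset\Sigma\setminus J$ induces an isomorphism on homology. Hence restriction
$$H^1(\Sigma\setminus J;\mathbb Z)\to H^1(T;\mathbb Z)$$
is an isomorphism.

Since $H^1(-;\mathbb Z)=[-,S^1]$ on these spaces, the projection $T\to S^1$ extends over $\Sigma\setminus J$ up to homotopy. By the homotopy extension property, it has an actual extension $\theta:\Sigma\setminus J\to S^1$. Then
$$(\pi,\theta):N\setminus J\to S^n\times S^1=\partial N$$
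is a retraction. ∎

*Proof of Theorem B.* Put $Z=\partial\tilde X$ and $K=\partial\tilde Y$. Let $L\subset\tilde X$ be a small metric sphere about $v$. By (H), identify $(L,L\cap\tilde Y)$ with $(S^{n+2},k)$. By (T), take a tube $N=S^n\times D^2$ about $k$, with projection $\pi:N\to k$. The exterior $E=L\setminus\operatorname{int}N$ is a deformation retract of $L\setminus k$.

Let $\rho:Z\to L$ be geodesic projection. By convexity, $\rho|_K:K\to k$ is the geodesic projection of $\tilde Y$. By (P), both maps are near-homeomorphisms. In particular, $Z\cong S^{n+2}$ and $K\cong S^n$. Sufficiently close maps into a sphere are homotopic, so $\rho|_K:K\to k$ is a homotopy equivalence.

Choose a homeomorphism $h:Z\to L$ so close to $\rho$ that $h(K)\subset\operatorname{int}N$ and $\pi h|_K$ is homotopic to $\pi\rho|_K=\rho|_K$. Lemma 2, with $J=h(K)$, retracts $N\setminus h(K)$ onto $\partial N$. Extending by the identity on $E$ gives a retraction
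$$Z\setminus K\cong L\setminus h(K)\longrightarrow E .$$

Now suppose that $K$ is unknotted. Then $E$ is a retract of $S^1\times\mathbb R^{n+1}$. So $E$ is connected, $\pi_1E$ embeds in $\mathbb Z$, and $\pi_iE=0$ for $i\ge2$. Alexander duality gives $H_1(E)=\mathbb Z$. Hence $L\setminus k\simeq E\simeq S^1$, and $k$ is unknotted by (S).

Thus, if $k$ is knotted, so is $K$. The stabilizer of $\tilde Y$ in the hyperbolic group $\pi_1X$ acts cocompactly on $\tilde Y$, so its limit set is $K$. By Theorem A, $K$ has no flat chart. ∎
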